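\documentclass[11pt,leqno,a4paper,english]{smfart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Quasimodes and damped waves on product manifolds]{Quasimodes and damped waves on product manifolds: a proof by multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq and Zuily proved that, on a product manifold, the mass of a quasimode in a thin tube around a fibre is controlled by its mass in the surrounding shell. They deduced the sharp decay rate for waves whose damping vanishes on the fibre. We give a short proof of the tube estimate, valid for Lipschitz metrics. After separation of variables, one multiplier identity and Caccioppoli's inequality treat all transverse frequencies at once. The decay rate then follows by a direct computation from the classical geometric control estimate.
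\end{abstract}

\begin{altabstract}
Nous donnons une preuve courte, valable pour des m\'etriques lipschitziennes, de l'estimation de non-concentration de Burq et Zuily sur les vari\'et\'es produit. Apr\`es s\'eparation des variables, une identit\'e de multiplicateur et l'in\'egalit\'e de Caccioppoli suffisent pour toutes les fr\'equences transverses. Le taux de d\'ecroissance des ondes amorties s'obtient ensuite par un calcul direct.
\end{altabstract}

\begin{document}
\maketitle

\section{Notation and main results}

This note gives a new and elementary proof of the non-concentration theorem of Burq and Zuily~\cite{BZ} on product manifolds, and recovers from it their stabilization theorem.

All manifolds are without boundary. Let $(M_1,g_1)$ be a compact Riemannian manifold, possibly only Lipschitz. Let $M_2$ be a smooth manifold of dimension $n\geq1$, with a Lipschitz metric $g_2$ and associated distance $d_2$. We give $M=M_1\times M_2$ the product metric $g$, fix $q_0\in M_2$, and put
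\[
B_r=\{q\in M_2: d_2(q,q_0)<r\},\qquad N_r=M_1\times B_r .
\]
Equations for $H^1$ functions are meant in the weak sense.

\begin{theorem}\label{tube}
There are $C,r_0>0$, depending only on the metric $g_2$ near $q_0$, with the following property. If $0<r\leq r_0$, $h>0$, and $\psi\in H^1(N_{2r})$, $F\in L^2(N_{2r})$ satisfy
\[
(h^2\Delta_g+1)\psi=F\quad\text{in }N_{2r},
\]
then
\begin{equation}\label{eq:tube}
\|\psi\|_{L^2(N_r)}\leq C\big(\|\psi\|_{L^2(N_{2r}\setminus N_r)}+r^2h^{-2}\|F\|_{L^2(N_{2r})}\big).
\end{equation}
\end{theorem}

For any $\delta>0$, the choice $r=h^\delta$ with $h\leq h_0=r_0^{1/\delta}$ gives \cite[Theorem 1.1]{BZ}.

The application concerns a smooth compact Riemannian manifold $(\cM,g)$, a damping $0\leq b\in L^\infty(\cM)$, and the equation
\begin{equation}\label{eq:wave}
(\partial_t^2-\Delta_g+b\,\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
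with energy $E(u)(t)=\|\nabla_gu(t)\|_{L^2(\cM)}^2+\|\partial_tu(t)\|_{L^2(\cM)}^2$. For $0\leq a\in L^\infty(\cM)$, let $\omega_a$ be the union of the open sets on which $a$ has a positive essential infimum. Let $T\subset\cM$ be the union of the complete geodesics that never meet $\omega_b$. The next statement is \cite[Theorem 1.2]{BZ}.

\begin{theorem}\label{decay}
Suppose that the following two conditions hold.
\begin{enumerate}
\item There is a Lipschitz isometry $\Theta$ from a neighbourhood $V$ of $T$ onto a Riemannian product $M_1\times B(0,1)$. Here $M_1$ is a compact Lipschitz Riemannian manifold, and the unit ball $B(0,1)\subset\R^n$, $n\geq 1$, carries a Lipschitz metric $g_2$.
\item For some $\gamma,c_1,c_2>0$ and almost every $(p,z)\in M_1\times B(0,1)$,
\begin{equation}\label{eq:b}
c_1|z|^{2\gamma}\leq b(\Theta^{-1}(p,z))\leq c_2|z|^{2\gamma}.
\end{equation}
\end{enumerate}
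Then there is $C>0$ such that the solutions of \eqref{eq:wave} with data in $H^2(\cM)\times H^1(\cM)$ obey
\[
E(u)(t)^{1/2}\leq C\,t^{-1-\frac1\gamma}\big(\|u_0\|_{H^2(\cM)}+\|u_1\|_{H^1(\cM)}\big),\qquad t>0.
\]
\end{theorem}

Exponential decay under the geometric control condition is due to Rauch and Taylor~\cite{RT} and to Bardos, Lebeau and Rauch~\cite{BLR}. The rate in Theorem~\ref{decay} was found by L\'eautaud and Lerner~\cite{LL}, by a second microlocalization, when $M_1$ is a torus and the metric is flat near $T$. They also showed that it cannot be improved in general. Burq and Zuily~\cite{BZ} reached general products through the tube estimate, and Kleinhenz~\cite{K} extended their decay theorem to non-polynomial rates of vanishing.

In \cite{BZ}, a separation of variables taken from Burq and Zworski~\cite{BZw} reduces Theorem~\ref{tube} to an estimate for $-\Delta_{g_2}-\tau$, uniform in $\tau\in\R$. That estimate is proved by rescaling and contradiction, in three regimes. The regime $\tau\to-\infty$ is elliptic, bounded $\tau$ is handled by compactness and unique continuation, and $\tau\to+\infty$ by semiclassical measures and a commutator lemma for Lipschitz coefficients. When $n=1$, Burq and G\'erard~\cite{BG} obtain the estimate directly, using the explicit solution of the ordinary differential equation.

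We keep the separation of variables and replace all the rest by two integrations by parts. The first uses the multiplier
\[
2z\cdot\nabla v+(n-\operatorname{sgn}\tau)\,v ,
\]
which makes the operator coercive on a small ball for every real $\tau$. The second is Caccioppoli's inequality, which controls the error made by cutting off.

\begin{rema}
\begin{enumerate}
\item Both tools are classical. The multiplier goes back to Rellich~\cite{R} and Morawetz~\cite{Mo}. For $\tau>0$, the identity \eqref{eq:identity} below is the one used by Graham, Pembery and Spence~\cite{GPS} for exterior Helmholtz problems with Lipschitz coefficients. Berge and Malinnikova~\cite[Section 3]{BM} bound solutions of the homogeneous Helmholtz equation on a small geodesic ball by their norm on an annulus, and also finish with Caccioppoli's inequality. Datchev and Kleinhenz~\cite{DK} use a one-dimensional Morawetz multiplier for dampings that vanish on a strip. Our contribution is to show that these tools alone give the Burq--Zuily estimate, with its source term, for all $\tau$ and in every codimension.
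\item The proof of Theorem~\ref{tube} involves no microlocal analysis. Beyond integration by parts, it uses only an eigenbasis of $M_1$, Poincar\'e's inequality and interior $H^2$ regularity. The last is needed only because we allow $\psi\in H^1$.
\item For Theorem~\ref{decay} we quote two general facts, labelled (A) and (B) below. They also underlie the proof in \cite{BZ}, where the argument for (A) is run inside a second proof by contradiction. Neither gives an estimate near the undamped set.
\end{enumerate}
\end{rema}

Section~\ref{sec:decay} derives Theorem~\ref{decay} from Theorem~\ref{tube}. Section~\ref{sec:tube}, which can be read independently, proves Theorem~\ref{tube}.

\section{From the tube estimate to energy decay (Proof of Theorem~\ref{decay})}\label{sec:decay}

In this section $\|\cdot\|$ is the norm of $L^2(\cM)$, and $L_h=-h^2\Delta_g-1+ihb$. We use the following published results.

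\medskip
\noindent\textbf{(A) Geometric control} (\cite{RT,BLR}; for this stationary form see \cite[Section 2]{BG}).
\emph{Let $0\leq a\in L^\infty(\cM)$, and suppose that every geodesic meets $\omega_a$. Then there is $C>0$ such that, for all small $h>0$ and all $\varphi\in H^2(\cM)$,}
\[
\|\varphi\|\leq C\big(\|a^{1/2}\varphi\|+h^{-1}\|(h^2\Delta_g+1)\varphi\|\big).
\]
In \cite{BG} the hypothesis is written with a uniform time and a uniform lower bound for $a$. Both are supplied by the compactness of $S^*\cM$.

\medskip
\noindent\textbf{(B) The Borichev--Tomilov theorem} (\cite{BT}, in the form \cite[Proposition 1.5]{LL}).
\emph{Let $\alpha>0$. Suppose that $\|\varphi\|\leq Ch^{-1-\alpha}\|L_h\varphi\|$ for all small $h>0$ and all $\varphi\in H^2(\cM)$. Then the solutions of \eqref{eq:wave} satisfy $E(u)(t)^{1/2}\leq C't^{-1/\alpha}(\|u_0\|_{H^2}+\|u_1\|_{H^1})$.}

\medskip
By (B) with $\alpha=\gamma/(1+\gamma)$, Theorem~\ref{decay} is a consequence of the next proposition.

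\begin{prop}\label{resolvent}
Under the hypotheses of Theorem~\ref{decay}, there are $C,h_0>0$ such that
\[
\|\varphi\|\leq C\,h^{-1-\frac{\gamma}{1+\gamma}}\|L_h\varphi\|,\qquad 0<h\leq h_0,\quad \varphi\in H^2(\cM).
\]
\end{prop}

\begin{proof}
Put $f=L_h\varphi$, so that $(h^2\Delta_g+1)\varphi=ihb\varphi-f$. Define $r$ and $K$ by
\[
r^{2+2\gamma}=h,\qquad K=r^2h^{-2}=r^{-2\gamma}h^{-1}=h^{-1-\frac{\gamma}{1+\gamma}}.
\]
The imaginary part of $(L_h\varphi,\varphi)$ is $h\|b^{1/2}\varphi\|^2$. Hence
\begin{equation}\label{eq:damping}
r^{-\gamma}\|b^{1/2}\varphi\|\leq\big(K\|f\|\,\|\varphi\|\big)^{1/2}.
\end{equation}

The isometry $\Theta$ preserves $H^1$, the volume and the Dirichlet form, and therefore weak solutions. We use it to identify $V$ with $M_1\times B(0,1)$, and take $q_0=0$. Since $d_2(z,0)$ is comparable to $|z|$, \eqref{eq:b} gives $b\geq cr^{2\gamma}$ on $V\setminus N_r$ and $b\leq Cr^{2\gamma}$ on $N_{2r}$. Thus
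\[
\|\varphi\|_{L^2(V\setminus N_r)}\leq Cr^{-\gamma}\|b^{1/2}\varphi\|,\qquad
K\|hb\varphi\|_{L^2(N_{2r})}\leq CKhr^{\gamma}\|b^{1/2}\varphi\|=Cr^{-\gamma}\|b^{1/2}\varphi\|.
\]
For small $h$, Theorem~\ref{tube} with $F=ihb\varphi-f$ now yields
\begin{equation}\label{eq:V}
\|\varphi\|_{L^2(V)}\leq C\big(r^{-\gamma}\|b^{1/2}\varphi\|+K\|f\|\big).
\end{equation}

A geodesic that misses $\omega_b$ lies in $T$, and so in the interior of $V$. Hence (A) applies to $a=b+\mathbf 1_V$. As $b$ is bounded, it gives
\[
\|\varphi\|\leq C\big(\|\varphi\|_{L^2(V)}+\|b^{1/2}\varphi\|+h^{-1}\|f\|\big).
\]
We insert \eqref{eq:V} and \eqref{eq:damping}, noting that $1\leq r^{-\gamma}$ and $h^{-1}\leq K$, to obtain
\[
\|\varphi\|\leq C\big(K\|f\|\,\|\varphi\|\big)^{1/2}+CK\|f\|.
\]
Young's inequality gives $\|\varphi\|\leq CK\|f\|$.
\end{proof}

\section{The tube estimate (Proof of Theorem~\ref{tube})}\label{sec:tube}

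As in \cite{BZ}, the theorem reduces to an estimate on the factor $M_2$. We write $\Omega_r=B_{2r}\setminus B_r$.

\begin{prop}\label{ball}
There are $C,r_0>0$ such that the following holds for all $0<r\leq r_0$ and all $\tau\in\R$. If $U\in H^1(B_{2r})$ and $G\in L^2(B_{2r})$ satisfy $(-\Delta_{g_2}-\tau)U=G$ in $B_{2r}$, then
\begin{equation}\label{eq:ball}
\|U\|_{L^2(B_r)}\leq C\Big(\|U\|_{L^2(\Omega_r)}+\frac{r^2}{1+r|\tau|^{1/2}}\,\|G\|_{L^2(B_{2r})}\Big).
\end{equation}
\end{prop}

\subsection{Proof of Theorem~\ref{tube} from Proposition~\ref{ball}}

The embedding $H^1(M_1)\subset L^2(M_1)$ is compact, so $L^2(M_1)$ has an orthonormal basis of real functions $e_j\in H^1(M_1)$ with $-\Delta_{g_1}e_j=\lambda_j^2e_j$. Set
\[
\psi_j(q)=\big(\psi(\cdot,q),e_j\big)_{L^2(M_1)},\qquad F_j(q)=\big(F(\cdot,q),e_j\big)_{L^2(M_1)}.
\]
Then $\psi_j\in H^1(B_{2r})$. Testing the equation against $e_j(p)\theta(q)$, with $\theta\in C_0^\infty(B_{2r})$, shows that
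\[
(-\Delta_{g_2}-\tau_j)\psi_j=-h^{-2}F_j,\qquad \tau_j=h^{-2}-\lambda_j^2 .
\]
By Proposition~\ref{ball},
\[
\|\psi_j\|^2_{L^2(B_r)}\leq 2C^2\big(\|\psi_j\|^2_{L^2(\Omega_r)}+r^4h^{-4}\|F_j\|^2_{L^2(B_{2r})}\big).
\]
Summing over $j$ and using Parseval's identity gives \eqref{eq:tube}. \qed

\subsection{Proof of Proposition~\ref{ball}}

The operator is real, so we may take $U$ and $G$ real. Choose coordinates $z\in\R^n$ centred at $q_0$ in which $g_2(0)=I$. Then $d_2(z,0)/|z|\to1$ as $z\to0$, so for small $r$
\begin{equation}\label{eq:balls}
B_r\subset\{|z|<\tfrac43r\},\qquad \{|z|\leq\tfrac53r\}\subset B_{2r}\subset\{|z|<3r\}.
\end{equation}
Put
\[
\rho=(\det g_2)^{1/2},\quad A=\rho\,g_2^{-1},\quad P=-\dv(A\nabla\,\cdot\,)-\tau\rho,\quad D=z\cdot\nabla,\quad \mu=r^{-1}+|\tau|^{1/2}.
\]
The equation becomes $PU=\rho G$. Since $A$ and $\rho$ are Lipschitz, we have $U\in H^2_{\mathrm{loc}}(B_{2r})$ by \cite[Theorem 8.8]{GT}, and
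\begin{equation}\label{eq:small}
|A-I|+|\rho-1|+|DA|+|D\rho|\leq Cr\quad\text{almost everywhere in }B_{2r}.
\end{equation}
From now on gradients are Euclidean, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(B_{2r},dz)$. This norm is uniformly equivalent to the Riemannian one. Constants do not depend on $r$ or $\tau$.

\medskip
\noindent\emph{Step 1: the multiplier.} We show that every real $v\in H^2$ with compact support in $B_{2r}$ satisfies
\begin{equation}\label{eq:coercive}
\mu\|v\|\leq Cr\|Pv\|.
\end{equation}
The function $w=A\nabla v\cdot\nabla v-\tau\rho v^2$ belongs to $W^{1,1}$ and has compact support. We have $(Pv,v)=\int w$ and $\int Dw=-n\int w$. Since $\nabla Dv=\nabla v+D\nabla v$,
\begin{align*}
2(Pv,Dv)&=\int \big[\,2A\nabla v\cdot\nabla v+2A\nabla v\cdot D\nabla v-2\tau\rho\,v\,Dv\,\big]\\
&=\int \big[\,Dw+(2A-DA)\nabla v\cdot\nabla v+\tau(D\rho)\,v^2\,\big].
\end{align*}
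Choose $\eps\in\{-1,1\}$ with $\eps\tau=|\tau|$, and add $(n-\eps)(Pv,v)=(n-\eps)\int w$. This gives
\begin{equation}\label{eq:identity}
\big(Pv,\,2Dv+(n-\eps)v\big)=\int \Big[\big((2-\eps)A-DA\big)\nabla v\cdot\nabla v+|\tau|\,(\rho+\eps D\rho)\,v^2\Big].
\end{equation}
Let $X^2=\|\nabla v\|^2+|\tau|\,\|v\|^2$. By \eqref{eq:small}, the right side of \eqref{eq:identity} is at least $X^2/2$ once $r_0$ is small. By Poincar\'e's inequality $\|v\|\leq Cr\|\nabla v\|$, the left side is at most $Cr\|Pv\|X$. Hence $X\leq Cr\|Pv\|$. Poincar\'e's inequality also gives $\mu\|v\|\leq CX$, and \eqref{eq:coercive} follows.

\medskip
\noindent\emph{Step 2: the cutoff.} Fix a real $\chi_0\in C_0^\infty(\{|z|<\frac53\})$ equal to $1$ on $\{|z|\leq\frac43\}$, and set
\[
\chi(z)=\chi_0(z/r),\qquad \eta=r|\nabla\chi|.
\]
By \eqref{eq:balls}, $\chi=1$ on $B_r$, the support of $\chi$ is a compact subset of $B_{2r}$, and that of $\eta$ lies in $\Omega_r$. The function $\eta$ is Lipschitz, with $\eta\leq C$ and $|\nabla\eta|\leq C/r$. Moreover $|\dv(A\nabla\chi)|\leq Cr^{-2}\mathbf 1_{\Omega_r}$, and
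\[
P(\chi U)=\chi\rho G-2A\nabla\chi\cdot\nabla U-U\dv(A\nabla\chi).
\]
So \eqref{eq:coercive}, applied to $v=\chi U$, gives
\begin{equation}\label{eq:cut}
\mu\|U\|_{L^2(B_r)}\leq C\big(r\|G\|+\|\eta\nabla U\|+r^{-1}\|U\|_{L^2(\Omega_r)}\big).
\end{equation}
It remains to bound $\|\eta\nabla U\|$, which is Caccioppoli's inequality. Testing $PU=\rho G$ against $\eta^2U$, we find
\[
\int\eta^2A\nabla U\cdot\nabla U=\int\rho\,\eta^2(G+\tau U)U-2\int\eta\,U\,A\nabla U\cdot\nabla\eta .
\]
All the integrands vanish outside $\Omega_r$. Therefore
\[
\|\eta\nabla U\|^2\leq C\big(r\|G\|+\|\eta\nabla U\|\big)\,r^{-1}\|U\|_{L^2(\Omega_r)}+C|\tau|\,\|U\|^2_{L^2(\Omega_r)},
\]
and Young's inequality gives
\[
\|\eta\nabla U\|\leq C\big(r\|G\|+\mu\|U\|_{L^2(\Omega_r)}\big).
\]
Insert this in \eqref{eq:cut} and divide by $\mu$. Since $r^{-1}\leq\mu$ and $r/\mu=r^2/(1+r|\tau|^{1/2})$, the result is \eqref{eq:ball}. \qed

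\end{document}
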